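\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dg}{{\mathcal D}}
\newcommand{\kn}{{\mathcal K}}
\newcommand{\mk}{{\mathcal X}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}

\title{Finite order invariants detecting at most a quadratic number of Reidemeister moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all order one invariants of knot diagrams in $S^2$. We deduce that the lower bounds they give for the number of Reidemeister moves are at most quadratic in the number of crossings, for every knot type. The same holds for real valued invariants of any finite order whose change under a single move is bounded.
\end{abstract}

\section{Introduction}

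In this paper we classify the order one invariants of knot diagrams in $S^2$, and show that none of them can prove that an unknot diagram with $n$ crossings needs more than $3n^2$ Reidemeister moves to untangle. The same limit applies to real valued invariants of any finite order whose change under a move is bounded. Hass and Nowik \cite{HN2} obtained their quadratic lower bound from one particular invariant of order one. Their exponent is thus the largest that any of these invariants can give.

Two diagrams $D,E$ of the same knot are connected by Reidemeister moves, and the least number of moves needed is their \emph{Reidemeister distance} $d(D,E)$. Let $U$ be the trivial diagram and $D$ an unknot diagram with $n$ crossings. Hass and Lagarias \cite{HL} bounded $d(D,U)$ by an exponential function of $n$. Lackenby \cite{L1} improved this to $(236n)^{11}$, and has since given a polynomial bound for each link type \cite{L2}.

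For lower bounds one looks for a function on diagrams that changes little under a move and has very different values on $D$ and $E$. Examples are the writhe, the cowrithe \cite{Hay}, and the invariants $I_\phi$ of \cite{HN1}, which apply a link invariant $\phi$ to the smoothing of each crossing. The quadratic bound of \cite{HN2} uses the linking number. Hayashi and Hayashi used the unknotting number instead \cite{HH1}, and also the unoriented smoothing \cite{HH2}. All these invariants have order one, and none has given more than a quadratic bound. One might hope to do better with a stronger $\phi$, with an order one invariant of some new kind, or with a higher order. Our results address all three possibilities.

We do not settle the underlying question of whether $d(D,U)$ is itself at most quadratic, and we improve neither of the known bounds on it. What we prove is the linearized statement: the difference between $D$ and $U$, as seen by all order one invariants at once, is a sum of $3n^2$ or fewer changes produced by single moves. Our results do not cover links, invariants defined only for planar diagrams such as that of \cite{SY}, or invariants of higher order whose changes are unbounded.

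Our main tool is a space of arcs with both ends on the knot, which is simply connected, and in which the arc joining the two strands of a crossing lies at linear distance from a trivial arc. The starting point is the observation in \cite{HN1} that an RIII move affects the smoothing only at the crossing between the top and bottom strands. Integrating an invariant by checking loops around strata of codimension two is the method of Vassiliev and Arnold; see \cite{Ar}, and \cite{St} for knots and graphs. The loops of diagrams that we use are familiar from the study of one-cocycles on spaces of knots \cite{Mo}. Universal invariants of order one were found in other settings by Nowik \cite{No}, for planar curves, and by Henrich \cite{He}, for virtual knots under crossing changes. Henrich's invariant, like ours, is a sum over the crossings.

\section{The invariants}

Let $\dg$ be the set of oriented knot diagrams in $S^2$, up to isotopy of $S^2$. Let $\kn$ be the set of oriented knot types, and $K(D)$ the type of $D$. An \emph{invariant} is a function $f:\dg\to\G$, where $\G$ is an abelian group.

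A \emph{site} in $D$ is a disc in $S^2$ together with a Reidemeister move that can be performed in it. The change in $f$ under the move is its \emph{jump}. Given disjoint sites $A_1,\dots,A_k$ and $S\subseteq\{1,\dots,k\}$, let $D_S$ be the result of performing the moves indexed by $S$, and put
$$\Delta f(D;A_1,\dots,A_k)=\sum_S(-1)^{k-|S|}f(D_S).$$
We say that $f$ has \emph{order $k$} if this expression vanishes for any $k+1$ disjoint sites. Thus order one means that the jump at a site is unaffected by moves outside it, which is the definition in \cite{HN1}.

A \emph{marked diagram} is a pair $(D,a)$, with $a$ a crossing of $D$. Two marked diagrams are equivalent if they are related by isotopies of $S^2$ and by moves in discs that miss the marked crossing. Let $[D,a]$ be the class of $(D,a)$, and $\mk$ the set of all classes.

\begin{thm}\label{class}
An invariant $f:\dg\to\G$ has order one if and only if there are functions $c:\kn\to\G$ and $\psi:\mk\to\G$ such that
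$$f(D)=c(K(D))+\sum_a\psi[D,a],$$
the sum being over the crossings of $D$. The functions $c$ and $\psi$ are determined by $f$.
\end{thm}

In other words, $K(D)+\sum_a[D,a]$, with values in the free abelian group on $\kn\sqcup\mk$, is a universal invariant of order one. The invariants $I_\phi$ arise when $\psi$ depends only on the sign and the smoothing of the crossing.

As in \cite{HN2}, let $R\subseteq\G$ be the set of all jumps of $f$, and define the \emph{$R$-length} of an element to be the least number of elements of $R$ with that sum. The $R$-length of $f(D)-f(E)$ is the lower bound for $d(D,E)$ that $f$ provides.

\begin{thm}\label{main}
Let $f$ have order one, and let $D,E$ be diagrams of the same knot, with $n$ and $m$ crossings. Then the $R$-length of $f(D)-f(E)$ is at most $3n^2+3m^2$.
\end{thm}

\begin{thm}\label{finite}
Let $f:\dg\to\R$ have finite order, and suppose that its jumps on the diagrams of some knot have absolute value at most $J$. Then $f$ has order one on the diagrams of that knot. If two of them, $D$ and $E$, have $n$ and $m$ crossings, then
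$$|f(D)-f(E)|\ \le\ 3J\,(n^2+m^2).$$
\end{thm}

Both bounds are sharp up to a constant factor. Indeed, \cite{HN2} gives an integer valued invariant of order one, with jumps at most $1$, which vanishes on $U$ and has the value $2k^2+3k-2$ on an unknot diagram with $7k-1$ crossings.

We will use two known facts. The first is Reidemeister's theorem for tangles: diagrams of tangles that are isotopic relative to their ends are related by moves inside the disc. In particular, two diagrams of the same oriented knot, each with a base point on an edge, are related by moves that miss the base point.

The second concerns the linking number $\lambda(a)$ of the two component link obtained by the oriented smoothing of a crossing $a$. The following is shown in \cite[Section 2]{HN1}.
\begin{enumerate}
\item A crossing created by an RI move has $\lambda=0$.
\item The two crossings created by an RII move have equal $\lambda$ if the strands run in opposite directions. Otherwise $\lambda$ is larger by $1$ at the negative crossing.
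\item An RIII move changes $\lambda$ by $\pm1$ at the crossing between the top and bottom strands.
\end{enumerate}

\section{The cords}

Throughout this section $f$ is an invariant of order one and $K\subset S^3$ is a smooth oriented knot. Diagrams are projections from $S^2\times[-1,1]\subset S^3$, and diffeomorphisms preserve all orientations.

An \emph{arc} is a smooth embedding $\g:[0,1]\to S^3$ with both ends on $K$. Its interior is allowed to meet $K$. We call $\g(0)$ its top end. A \emph{framing} of $\g$ is an oriented trivialization of its normal bundle, taken up to a constant linear map. The framings of an arc form a contractible space, namely the space of paths in $GL_2^+(\R)$ that start at the identity.

A \emph{cord} is a framed arc that is not tangent to $K$ at either end. Wherever a cord meets $K$ without tangency, the framing turns the tangent vector of $K$ into a nonzero vector in $\R^2$, which we call the \emph{direction} of $K$ at that point. Two directions are \emph{parallel} if they are linearly dependent. We distinguish three kinds of cord.
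\begin{itemize}
\item A \emph{regular} cord meets $K$ only at its ends, and the two directions are not parallel.
\item A cord of \emph{type II} meets $K$ only at its ends, and the two directions are parallel.
\item A cord of \emph{type III} meets $K$ at its ends and at one interior point, and no two of the three directions are parallel.
\end{itemize}
A crossing $a$ gives a regular cord $\g_a$: the vertical segment from the upper strand to the lower, with the constant framing. The tangency that occurs during an RII move gives a cord of type II in the same way. The triple point that occurs during an RIII move gives a cord of type III.

Conversely, let $\g$ be a cord that meets $K$ in finitely many points and is nowhere tangent to it. Prolong $\g$ a little at both ends. Identify a thin tubular neighborhood $N$ with a cylinder $A\times[-1,1]$, where $A\subset S^2$ is a disc, so that $\g$ runs down the axis, the framing is constant, and each component of $K\cap N$ is a horizontal diameter. If two directions are parallel, we bend one of the two diameters into a parabola. Extend the identification to a diffeomorphism of $S^3$, and put the rest of $K$ in general position over $S^2-A$. We call this \emph{straightening} $\g$.

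Straightening a regular cord gives a marked diagram, and we write $\e(\g)=\pm1$ for the sign of the marked crossing. Straightening a cord of type II gives a tangency, and so an RII move creating two crossings. Straightening a cord of type III gives a triple point, and so an RIII move, in which the middle strand passes from one side of the axis to the other.

\begin{lemma}\label{local}
The class in $\mk$ given by a regular cord, and the jump of the move given by a cord of type II or III, do not depend on the straightening. They are unchanged by diffeomorphisms of $S^3$, and by deformations of $(K,\g)$ through cords of the same kind.
\end{lemma}

\begin{proof}
In type II, the upper strand may lie to the left or to the right of the lower strand before the move. Fix one of these choices for now.

By the uniqueness of tubular neighborhoods, any two identifications of $N$ with the cylinder are, after shrinking $N$, isotopic through identifications of the same sort. During this isotopy the ends of the strands have distinct projections to $\partial A$. The same is true during a deformation through cords of one kind. So after an isotopy of $S^2$ the two straightenings agree over $A$, and the two tangles in the complementary ball differ by a homeomorphism that fixes its boundary. Such tangles are isotopic relative to the boundary. Their diagrams are therefore related by moves outside $A$. This proves the claim for regular cords, and since $f$ has order one, it proves the claim for the jumps.

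It remains to compare the two choices in type II. Write the first move as $1\to\sigma\sigma^{-1}$ in the braid group on two strands. Between the two new crossings the upper strand lies on the other side. So inserting $\sigma^{-1}\sigma$ there is a move of the second sort, and flattening the strands deforms its cord to the original one through cords of type II. This insertion turns $\sigma\sigma^{-1}$ into $\sigma\sigma^{-1}\sigma\sigma^{-1}$. A move of the first sort, performed beside the two crossings, has the same effect. Hence the two jumps are equal.
\end{proof}

A generic path of cords is regular except at finitely many times, when it passes through a cord of type II or III. We then say that it crosses a \emph{wall}. Let $\g$ and $\g'$ be the regular cords just before and just after the wall. We assign a \emph{weight} in $\G$ to this passage.
\begin{itemize}
\item In type II, $\g$ and $\g'$ are the cords of the two crossings created by the associated move. The weight is $\e(\g')$ times the jump of that move.
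\item In type III, let $D$ and $D'$ be the two diagrams of the associated move, named so that the crossing between the top and bottom strands has cord $\g$ in $D$ and $\g'$ in $D'$. The weight is $\e(\g')\,(f(D')-f(D))$.
\end{itemize}
Every weight lies in $R$, and reversing the passage changes the sign of its weight. The weight of a path is the sum of the weights at its walls. By Lemma~\ref{local} and isotopy extension, this makes sense also when $K$ varies by an isotopy along the path.

Now follow the crossings through a sequence of Reidemeister moves. Each crossing traces a path of cords, which we traverse forward in time if the crossing is positive, and backward if it is negative. At each RII move we join the paths of the two crossings involved, through the cord of type II. We call the resulting oriented paths \emph{tracks}.

Each RII move puts one wall on a track. So does each RIII move: the cord between the top and bottom strands meets the middle strand, while the other two cords stay regular. There are no other walls, and in each case the weight is exactly the jump of the move. Therefore
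\begin{equation}\label{tracks}
\text{total change in } f\ =\ \text{total weight of the tracks}\ +\ \text{sum of the RI jumps}.
\end{equation}

The cord of a crossing created by an RI move will be called a \emph{kink cord}. There are four kinds of kink, according to the sign and to whether the upper or the lower branch of the loop is traversed first. The part of a diagram outside an RI site is a diagram of the long knot. Hence the jump for creating a kink depends only on its kind and on the knot type.

\begin{lemma}\label{loops}
Fix a base point $*\in K$. Every generic loop of cords whose ends avoid $*$ has weight zero.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the space of all smooth embeddings of $[0,1]$ in $S^3$. Shrinking an embedding toward its initial point shows that $\mathcal E$ is homotopy equivalent to the unit tangent bundle $S^3\times S^2$. Restriction to the two ends is a locally trivial fibration \cite{Pa} of $\mathcal E$ over the space of ordered pairs of distinct points of $S^3$, and this base is homotopy equivalent to $S^3$. Since $\pi_2(S^3)=0$ and $\pi_1(\mathcal E)=0$, the fiber is simply connected. The pairs of distinct points of $K-*$ form two contractible sets. So each component of the space of arcs with ends in $K-*$ is simply connected.

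Our loop therefore bounds a disc of arcs, which we take to be generic. Finitely many of these arcs are tangent to $K$ at an end. Remove small discs around them. Since the space of framings is contractible, the framings along the loop extend over the rest of the disc, and we take the extension to be generic too. The cords of types II and III then form curves in the disc, and by Lemma~\ref{local} the weight is constant along each curve. The only other special points are of three sorts:
\begin{enumerate}
\item[(a)] the cord meets $K$ at two interior points, and no two of the four directions are parallel;
\item[(b)] the cord meets $K$ at one interior point, and exactly two of the three directions are parallel;
\item[(c)] the arc is tangent to $K$ at one end, with contact of exactly first order, and meets $K$ only at its ends.
\end{enumerate}
An interior tangency has codimension three and does not occur.

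It suffices to show that a small loop around each special point, which we call a meridian, has weight zero. We may compute this in any two parameter family that is transverse to the given condition at the given point. In each case we straighten the arc and describe a loop of diagrams, one of whose tracks is such a meridian. The left side of (\ref{tracks}) vanishes on a loop of diagrams, so we need only check that the other contributions on the right cancel.

\medskip\noindent
\emph{Case} (a). We see four straight strands through a point, numbered $1,2,3,4$ from the top. Translate strands $2$ and $3$, and let $s,t$ be their signed distances from the crossing of strands $1$ and $4$. As $(s,t)$ goes round a small circle we get a loop of eight RIII moves, and the track of the crossing of $1$ and $4$ is a meridian.

The cord joining strands $1$ and $3$ is defined on the whole parameter disc. It is of type III along one line, where strands $1,2,3$ are concurrent, and regular elsewhere. Its track crosses this line twice in opposite directions, and so has weight zero. The same holds for strands $2$ and $4$. No other track meets a wall.

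\medskip\noindent
\emph{Case} (b). We may take the projections of the three strands to be
$$y=0,\qquad y=x^2-s,\qquad x=t,$$
with the special point at $s=t=0$. As $(s,t)$ goes round a small circle we get two RII moves and two RIII moves.

Suppose first that the tangent strands are the top and bottom ones. They cross at $x=u$, where $u^2=s$, and the cords at these crossings form a family with parameters $(u,t)$. The directions at the ends are parallel when $u=0$, and the cord meets the middle strand when $u=t$. So this family is transverse. The two crossings make up a single closed track, which is a meridian, and no other track meets a wall.

Suppose next that the middle strand is one of the tangent strands, and take it to be $y=0$. The top and bottom strands cross at $(t,t^2-s)$. Their cord meets the middle strand when $s=t^2$, and two directions are then parallel when $t=0$. So this family is transverse, and the track of this crossing is a meridian. The only other walls come from the two RII moves. One creates two crossings and the other removes them, and their cords of type II differ only by a translation of the third strand, which misses these cords. By Lemma~\ref{local} their weights cancel.

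\medskip
Cases (a) and (b) show that the weight of a loop of cords depends only on its homotopy class. In particular, the weight of a meridian in case (c) does not depend on its framings.

\medskip\noindent
\emph{Case} (c). Suppose that the tangency is at the top end; the other end is treated by turning the picture over. Make the arc vertical. Near the top end, $K$ is parametrized by its height $u$, and its horizontal part is $u^2v(u)$ with $v(0)\neq0$. A diffeomorphism that is linear on each horizontal plane takes it to $(u^2,u^3,u)$. We may also take the bottom strand to lie well below, with projection $x=0$. Now replace the two strands by
$$(u^2,\ u^3-su,\ u)\qquad\text{and}\qquad x=t.$$

When $t=u^2$ there is a vertical arc from the point $u$ of the top strand down to the bottom strand. These arcs form a family with parameters $(s,u)$. The tangent to $K$ at the top end has horizontal part $(2u,\,3u^2-s)$, which has a nondegenerate zero at the origin, so the family is transverse. As $(s,t)$ goes round the circle $s^2+t^2=r^2$, the crossings between the two strands make up the closed track $s^2+u^4=r^2$. This is a meridian.

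The one other crossing in the picture is the self-crossing $u=\pm\sqrt s$ of the top strand, present when $s>0$. Its track meets no wall. It is created by one RI move and removed by another, and the kinks are of the same kind, so these two jumps cancel.
\end{proof}

\begin{lemma}\label{short}
Let $a$ be a crossing of a diagram of $K$, and let $I$ be either of the two subarcs of $K$ bounded by the ends of $\g_a$. Apart from $a$, let $I$ have $p$ crossings with itself and $q$ crossings with the rest of $K$. Then there is a generic path of cords, with ends in $I$, that leads from $\g_a$ to the cord of a kink in $I$ and crosses at most $6p+\frac52q$ walls.
\end{lemma}

\begin{proof}
We first move the underlying arc. While doing so we adjust the framing to keep the directions at the two ends from becoming parallel, so only walls of type III are crossed.

Push both ends a little way into $I$. The arc now crosses the corner at $a$ between the first and last edges of $I$. Slide one end along $I$ until it is next to the other, letting the arc trail beside $I$ on the side of that corner. This crosses no wall, and the arc becomes a parallel copy of $I$. It has $p$ self-crossings and $2p+q$ crossings with $K$. Of the $2p$ crossings with $I$, half are overcrossings and half are undercrossings. So by passing the arc through $K$ at most $p+q/2$ times we can make it lie entirely above $K$, or entirely below.

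Next we change at most $p/2$ self-crossings of the arc to make it descending or ascending. The arc must stay embedded, but each change can be made with two passes through $K$, by a version of the light bulb trick. Let the crossing occur at parameters $t<t'$. Changing it amounts to a band sum of the strand at $t'$ with a small circle around the strand at $t$. Slide this circle along the arc from $t$ to the top end, with the band following. There the circle bounds a disc that goes round the end of the arc, missing the arc and meeting $K$ twice. Pulling the circle across this disc and retracting the band restores the original crossing. Reversing this process makes the change.

The number of walls crossed so far is
$$P\le 2p+q/2.$$
The arc is now unknotted, lies on one side of $K$, and has adjacent ends. We shrink it, missing $K$, to a small standard arc parallel to the segment of $I$ between its ends. This is the arc underlying a kink cord.

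It remains to correct the framing. For a regular cord, let $\lambda$ be the linking number attached to its marked crossing. Initially $|\lambda|\le q/2$. Each wall of type III changes $\lambda$ by $\pm1$, so now $|\lambda|\le q/2+P$.

Twisting the framing through a full turn crosses two walls of type II. At one the strands run in the same direction, and at the other they run in opposite directions. So a full turn preserves the sign of the cord and changes $\lambda$ by $1$ or $-1$, according to the sense of the turn. The regular framings of the standard arc are therefore classified, up to deformation, by their sign and by $\lambda$. Those with $\lambda=0$ are the kink cords, and we reach one after $2|\lambda|$ further walls. The total is at most
$$P+2(q/2+P)=3P+q\le 6p+\tfrac52q.\qedhere$$
\end{proof}

\section{The bound}

\noindent
{\bf Proof of Theorem~\ref{class}.}
Suppose that $f$ is given by the formula. A move at a site $A$ preserves the class of every crossing outside $A$. Its jump therefore involves only the classes of the crossings in $A$ before and after the move, and these are unaffected by moves outside $A$. So $f$ has order one.

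Conversely, let $f$ have order one. Choose a base point $*\in K$, and consider cords whose ends avoid $*$ and kinks whose loops avoid $*$. Such cords fall into two families, according to which end is met first as we follow $K$ from $*$. In each family there is one kind of positive kink and one kind of negative kink. Let $r_+$ and $r_-$ be the jumps for creating them. Any two kink cords of the same kind are connected through regular cords, by sliding along $K-*$.

Fold a short piece of the knot into a hairpin, and push one side over the other by an RII move. We may choose the upper side so that the two new cords belong to a given family. The two new crossings have opposite signs and can be removed by two RI moves, the inner one first. It follows that the jump of this RII move is $r_++r_-$. Hence a negative kink cord is joined to a positive one by a path of weight $r_++r_-$.

Every regular cord can be straightened to the cord of a crossing. So by Lemma~\ref{short} and the last paragraph, every regular cord $\g$ can be reached from a positive kink cord of its family. Define
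$$h(\g)=r_++(\text{weight of a path from a positive kink cord to }\g).$$
By Lemma~\ref{loops} this does not depend on the path. The definition is preserved by diffeomorphisms of $(S^3,K,*)$. On a negative kink cord, $h=-r_-$. So on every kink cord, $\e h$ is the jump for creating that kink.

For a diagram $D$ with a base point on an edge, put
$$c=f(D)-\sum_a\e(\g_a)\,h(\g_a).$$
We claim that $c$ is unchanged by any move that misses the base point. For an RI move, the new term is the jump, as just noted. For an RII move creating cords $\g_+$ and $\g_-$ of signs $+$ and $-$, the new terms add up to $h(\g_+)-h(\g_-)$. This is the weight of the wall between them, which is the jump. For an RIII move only one term changes, and it changes by $\e$ times the weight of the wall, which again is the jump. All other cords move through regular cords. This proves the claim, so $c$ depends only on $K(D)$.

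Now move the base point past one branch of a crossing $a$. Neither $f(D)$ nor $c$ changes. The term of any other crossing $b$ is unchanged too, since sliding $*$ along $K$ gives a diffeomorphism that fixes $\g_b$. So the term of $a$ is unchanged as well. As every regular cord comes from a crossing, $h$ is independent of the base point. Moves that miss $a$ deform $\g_a$ through regular cords, so we may put $\psi[D,a]=\e(\g_a)h(\g_a)$. This gives the required formula.

Finally, in any such formula for $f$, the value of $\psi$ on a kink is the jump for creating it, and $\e\psi$ changes across each wall by the weight of that wall. By Lemma~\ref{short} this determines $\psi$, and hence $c$.
\qed

\medskip\noindent
{\bf Proof of Theorem~\ref{main}.}
Let $a$ be a crossing of $D$. Of the two subarcs bounded by the ends of $\g_a$, let $I$ be one with the smaller number of self-crossings, and put the base point on the other. In the notation of Lemma~\ref{short} we then have $2p+q\le n-1$. The path given by that lemma crosses at most
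$$6p+\tfrac52q\ \le\ 3(2p+q)\ \le\ 3(n-1)$$
walls. Each weight lies in $R$, and so does the value of $h$ on the kink cord at the end of the path. Hence $\psi[D,a]=\pm h(\g_a)$ has $R$-length at most $3n$.

Summing over the $n$ crossings, we see that $f(D)-c(K(D))$ has $R$-length at most $3n^2$. Likewise $f(E)-c(K(E))$ has $R$-length at most $3m^2$. Since $K(D)=K(E)$, the theorem follows.
\qed

\medskip\noindent
{\bf Proof of Theorem~\ref{finite}.}
All diagrams below represent the given knot. Suppose that $f$ has order $k\ge2$ on these diagrams. We show that it has order $k-1$. Let $A_1,\dots,A_k$ be disjoint sites in $D$, and put
$$v=\Delta f(D;A_1,\dots,A_k).$$
Since $f$ has order $k$, the number $v$ is unchanged by moves outside these sites. Enlarge $A_k$ slightly to a disc $A'$ that misses the other sites.

For any $r$, we can change $D$ by moves in $A'$ to a diagram $D'$ having $r$ disjoint sites $B_1,\dots,B_r$ in $A'$, with the following property. For each $i$, the pair $(D',B_i)$ is taken to $(D,A_k)$ by moves in $A'-B_i$ and an isotopy supported in $A'$.

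Indeed, if the move at $A_k$ is of type RI or RII, we may assume that it creates crossings, since reversing it only changes the sign of $v$. We then take $D'=D$ and place $r$ copies of the site one after another along the strands. If the move is of type RIII, the tangle in $A_k$ is a braid word $\beta$ of length three on three strands. We replace it by $(\beta\beta^{-1})^{r-1}\beta$, and take the $r$ copies of $\beta$ as the sites. The letters on either side of any one copy cancel by RII moves.

Now perform the moves at $B_1,\dots,B_r$ in turn. Each of them changes $\Delta f(\,\cdot\,;A_1,\dots,A_{k-1})$ by exactly $v$. This expression is a signed sum of $2^{k-2}$ jumps, so its absolute value is always at most $2^{k-2}J$. Hence $r|v|\le2^{k-1}J$ for every $r$, and $v=0$.

By induction $f$ has order one on the diagrams of the given knot. The proof of Theorem~\ref{main} uses only diagrams of that knot, so $f(D)-f(E)$ is a sum of at most $3n^2+3m^2$ jumps, each of absolute value at most $J$.
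\qed

\end{document}
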